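\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}\newcommand{\bE}{\mathbb E}
\newcommand{\cK}{\mathcal K}\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}\newcommand{\cT}{\mathcal T}
\newcommand{\LL}{\mathbb L}\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}\newcommand{\ob}{\bar\omega}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Boundary expansion of the last-passage shape]{A four-term boundary expansion of the last-passage shape in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the corner growth model with an independently chosen weight distribution on each row, the time constant near the $y$-axis is known to be $\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)$. For nonnegative weights with exponential tails, we carry this expansion through order $\alpha^{3/2}$ and identify the coefficients. The last coefficient depends on the lattice span of the weights. In general the expansion ends there: for i.i.d.\ weights with three values, the remainder can be arbitrarily close to $\alpha^{3/2}$.
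\end{abstract}
\maketitle

\section{Introduction}

This paper asks how precisely the limit shape of the corner growth model can be described near the boundary when the model is not exactly solvable.

Attach a weight $X(i,j)$ to each site of $\Z_+^2$. Let $T(k,l)$ be the largest total weight of an up-right path from $(0,0)$ to $(k,l)$, endpoints included. For queues in series, this is the time at which customer $k$ leaves station $l$. The time constant is
\[\Psi(x,y)=\lim_{n\to\infty}n^{-1}T(\lfloor nx\rfloor,\lfloor ny\rfloor).\]
For i.i.d.\ weights with mean $\mu$ and variance $\sigma^2$, Martin \cite{M} proved under a tail condition that
\begin{equation}\label{old}
\Psi(\alpha,1)=\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha),\qquad\alpha\searrow0 .
\end{equation}
Lin and Sepp\"al\"ainen \cite[Theorem 2.2]{LS} extended \eqref{old} to a random environment, in which the weights of row $j$ have distribution $F_j$ and the $F_j$ are i.i.d. There $\mu$ and $\sigma^2$ are the averaged mean and variance of a row.

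In the solvable cases $\Psi(\alpha,1)$ has a complete expansion in powers of $\sqrt\alpha$, and one might hope for the same with all light-tailed weights. We determine how much of this is true. Theorem \ref{main} gives the expansion through order $\alpha^{3/2}$, with no smoothness assumption on the weights. The coefficient of $\alpha^{3/2}$ contains the term $\delta^2/(12\sigma)$, where $\delta$ is the lattice span. Theorem \ref{sharp} uses this discontinuity to show that no further term, and no better error bound, holds in general.

The proof imitates the stationary exponential model, whose horizontal increments are exponential with rate $\theta$ and whose vertical increments have the weight distribution tilted by $\theta$. We keep the tilt and alter the exponential law on a bounded interval. Passing the resulting boundary through a row produces an error, which matters only where two adjacent columns have nearly equal passage times. A problem with two columns then tells us how to choose two moments of the alteration so that the error per row is $o(\theta^3)$.

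\medskip
{\sl Further remarks on the literature.} The shape is explicit for inhomogeneous exponential and geometric weights \cite{SK,E}. For general i.i.d.\ weights, recent work determines its size up to constants \cite{BSV} and proves its differentiability \cite{JRS}. Fluctuations near the axis are studied in \cite{MZ}. We know of no published refinement of \eqref{old} outside the solvable cases.

Several ideas below are borrowed. Ganesh, O'Connell and Prabhakar \cite{GOP} found the role of exponential tilting in general queues. Moving a boundary one corner at a time is the standard proof of the Burke property \cite{BCS}. Overshoot constants and their Fourier representation come from Siegmund's corrected diffusion approximation \cite{S}; see \cite{BG} for higher orders. Testing a stationarity relation against chosen functions is familiar from heavy traffic theory \cite{BDM}.

\medskip
{\sl Organization of the paper.} Section \ref{s:res} states the results. Section \ref{s:two} treats two columns, and Section \ref{s:est} contains estimates for the full model. Theorem \ref{main} is proved in Section \ref{s:pf}, and the results for i.i.d.\ weights in Section \ref{s:hom}.

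\medskip
{\sl Some frequently used notation.} $\bE$ averages over the environment and $\E$ over all randomness. The positive constants $c,C$ may change from line to line but never depend on $\theta$. The symbol $\e(q)$ stands for a bounded nonnegative function, independent of $\theta$, that tends to $0$ as $q\to\infty$. We fix a smooth nonincreasing function $\eta$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$.

\section{Main results}\label{s:res}

Let $\{F_j\}$ be i.i.d.\ random distributions. Given these, the weights are independent and $X(i,j)\sim F_j$. Define
\[\Phi_F(s)=\int e^{sx}F(dx),\qquad F^s(dx)=\frac{e^{sx}F(dx)}{\Phi_F(s)},\qquad\Lambda(s)=\bE\log\Phi_{F_0}(s).\]
The averaged cumulants are $\kappa_k=\Lambda^{(k)}(0)$, so $\mu=\kappa_1$ and $\sigma^2=\kappa_2$. We assume that $\sigma>0$ and that, for some constants $c_0,C_0>0$,
\begin{equation}\label{A1}
F_0(\R_+)=1\quad\text{and}\quad\Phi_{F_0}(c_0)\le C_0\quad\text{almost surely.}
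\end{equation}
Adding a constant covers weights that are bounded below. By \cite[Proposition 2.1]{LS}, the limit $\Psi$ exists almost surely and in $L^1$, and is concave and continuous on $(0,\infty)^2$.

Let $\delta$ be the largest number such that $X(1,0)-X(0,0)\in\delta\Z$ almost surely, with $\delta=0$ if there is none. Our second assumption is:
\begin{equation}\label{A2}
\text{if $\delta>0$, all weights lie in one nonrandom coset $\LL$ of $\delta\Z$.}
\end{equation}
This is automatic for i.i.d.\ weights. If $\delta=0$, put $\LL=\R$.

One more quantity is needed. Under $\E_s$, draw $F$ with the law of $F_0$, and then draw $Z_1,Z_2$ independently from $F^s$. Put $\xi=Z_2-Z_1$. With i.i.d.\ copies of $(F,Z_1,Z_2)$, let $q_n=q+\xi^{(1)}+\dots+\xi^{(n)}$ and $\tau=\min\{n\ge1:q_{n-1}<Z_1^{(n)}\}$. Define
\begin{equation}\label{defa}
a(s)=\lim_{t\to\infty}\frac1t\int_0^t\E_s[\,q_\tau\mid q_0=q\,]\,dq .
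\end{equation}

\begin{thm}\label{main}
Assume \eqref{A1} and \eqref{A2}. Then $a(s)$ exists for small $|s|$ and is differentiable at $0$. As $\alpha\searrow0$,
\begin{equation}\label{exp}
\Psi(\alpha,1)=\mu+2\sigma\sqrt\alpha+A\alpha+B\alpha^{3/2}+o(\alpha^{3/2}),
\end{equation}
where
\[A=a(0)+\frac{\kappa_3}{2\sigma^2},\qquad
B=\frac{a'(0)}{\sigma}+\frac{\delta^2}{12\sigma}+\frac{\kappa_4}{6\sigma^3}-\frac{\kappa_3^2}{4\sigma^5}.\]
\end{thm}

In a nonrandom environment the function $a$ is explicit.

\begin{prop}\label{four}
Suppose the weights are i.i.d.\ with distribution $F$, and let $\varphi_s$ be the characteristic function of $F^s$. Then
\[a(s)=\Lambda'(s)+\frac1\pi\int_0^\infty\log\frac{1-|\varphi_s(t)|^2}{\Lambda''(s)\,t^2}\;\frac{dt}{t^2}.\]
\end{prop}

Exponential weights have $a\equiv0$, and geometric weights on $\Z_+$ have $a\equiv-\frac12$. In both i.i.d.\ models \eqref{exp} gives $A=\mu$ and $B=0$, as the exact formulas require. For Bernoulli($p$) weights, where no exact formula is known, $a(s)=\Lambda'(s)-\frac12$ and
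\[\Psi(\alpha,1)=p+\sqrt{p(1-p)}\,\bigl(2\sqrt\alpha+\alpha^{3/2}\bigr)+o(\alpha^{3/2}).\]

The error term in \eqref{exp} is optimal, even for bounded i.i.d.\ weights.

\begin{thm}\label{sharp}
Let $\gamma(\alpha)>0$ tend to $0$ as $\alpha\searrow0$. For every $\beta$ outside a meager subset of $[2,3]$, the remainder in \eqref{exp} for i.i.d.\ weights uniform on $\{0,1,\beta\}$ is not $O(\alpha^{3/2}\gamma(\alpha))$.
\end{thm}

Our tail assumption is stronger than that of \cite{LS}, and we do not claim that it is necessary. We also leave open the case where \eqref{A2} fails, and whether further terms exist for smooth distributions.

\section{The model with two columns}\label{s:two}

The gap between the passage times of the first two columns evolves by $q\mapsto q^*=Z_2+(q-Z_1)^+$. Define
\[\cP_sf(q)=\E_sf(q^*),\qquad\cK_sf(q)=\E_s[f(q+\xi);\,q\ge Z_1],\]
and $\cL_sf(q)=\E_sf(q+\xi)-f(q)$. We omit the subscript when $s=0$. Note that $\E_s\xi^2=2\Lambda''(s)$ and $(\cP_sf)'=\cK_sf'$. The operator $\cK_s$ is symmetric, because
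\[\int f_1\,\cK_sf_2\,dq=\E_s\int_0^\infty f_1(y+Z_1)f_2(y+Z_2)\,dy.\]

We use three classical facts about a centered random walk with an exponential moment \cite{F}.
\begin{itemize}
\item Overshoots over all levels have uniformly bounded moments.
\item From any starting point, the expected number of visits to $[y,y+1]$ before the walk turns negative is at most $C(1+y)$.
\item The overshoot over a distant level converges in law. The limit has a density if $\delta=0$. If $\delta>0$, convergence holds along each residue class.
\end{itemize}
The constants are uniform for small $|s|$.

For $q\ge0$ we have $0\le q_{\tau-1}<Z_1^{(\tau)}$, so $|q_\tau|\le Z_1^{(\tau)}+Z_2^{(\tau)}$. Summing over the position $q_{\tau-1}$ gives $\E_sq_\tau^2\le C$. Put
\[V_s(q)=q-\E_sq_\tau=\lim_{n\to\infty}\E_s[q_n;\tau>n].\]
This function is nondecreasing, vanishes for $q<0$, equals $q+O(1)$ for $q\ge0$, and satisfies $\cK_sV_s=V_s$. Splitting according to $\{\tau\le n\}$ shows that $V_s\to V$ pointwise as $s\to0$. Thus the measures $U_s=dV_s$ have uniformly bounded mass on unit intervals and converge vaguely to $U$.

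\begin{lem}\label{lim}
Let $f$ be almost everywhere continuous with $|f(q)|\le C(1+|q|)$. Suppose $f(q)=o(q)$ and $\cL_sf(q)=O(e^{-cq})$ as $q\to\infty$. Then $f$ is bounded on $\R_+$. As $q\to\infty$, it differs by $o(1)$ from a constant if $\delta=0$, and from a $\delta$-periodic function if $\delta>0$.
\end{lem}

\begin{proof}
Stop the walk when it leaves $(L,R)$, with $L$ large, and let $R\to\infty$. The exit through $R$ contributes nothing in the limit, since $f=o(q)$. The bound on visits then shows that, for $q>L$, $f(q)$ is within $O(e^{-cL})$ of the expected value of $f$ at the first entry into $(-\infty,L]$. Use the convergence of the overshoot and let $L\to\infty$.
\end{proof}

Applied to $q-V_s(q)$, the lemma shows that $a(s)$ exists. If $\delta>0$, then $V_s$ is constant between consecutive points of $\LL$. Let $\{q\}$ be the distance from $q$ down to $\LL$. In both cases,
\begin{equation}\label{Vas}
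V_s(q)=q-a(s)+\delta/2-\{q\}+o(1).
\end{equation}
Write $\bar f=\lim_{t\to\infty}t^{-1}\int_0^tf$ and $[k]_s=\lim_{R\to\infty}\int\eta(q/R)V_s(q)k(q)\,dq$.

\begin{lem}\label{green}
{\rm(i)} If $f$ is bounded on $\R_+$ and $\bar f$ exists, then $[(1-\cK_s)f]_s=\Lambda''(s)\bar f$.

{\rm(ii)} If $k$ is locally Lipschitz and $O((1+q)^{-5/4})$, then $\int k\,dU_s=-[k']_s$.

{\rm(iii)} Every $\cP$-invariant measure on $\R_+$ with bounded mass on unit intervals is a multiple of $U$.
\end{lem}

\begin{proof}
(i) Let $\eta_R=\eta(\cdot/R)$. By symmetry we may integrate $f$ against
\[(1-\cK_s)(\eta_RV_s)=-\E_s[(\eta_R(q+\xi)-\eta_R(q))V_s(q+\xi);\,q\ge Z_1].\]
By \eqref{Vas}, $\E_s[\xi V_s(q+\xi)]\to2\Lambda''(s)$. So the display equals $-\Lambda''(s)(2\eta_R'+q\eta_R'')+o(1/R)$ on $[R/4,2R]$, and its integral elsewhere is negligible. Finally, $\int(2\eta'(t)+t\eta''(t))\,dt=-1$.

(ii) Integrate $\eta_Rk\,dV_s$ by parts. The term containing $\eta_R'$ is $O(R^{-1/4})$.

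(iii) Since $Z_1,Z_2$ are exchangeable, the distribution function $V^*$ of such a measure satisfies $\cK V^*=V^*$. Let $p_R(q)=O(1/R)$ be the probability that the walk exceeds $R$ before time $\tau$. Optional stopping and the Schwarz inequality give $V^*(q)=V^*(R)p_R(q)+O(R^{-1/2})$ for fixed $q$. The same holds for $V$. Hence $V^*=V\cdot\lim_RV^*(R)/R$.
\end{proof}

Now take a bounded function $w\ge0$ that equals $0$ on $(-\infty,-K]$ and $1$ on $[K,\infty)$. Define $W,m_1,m_2$ by
\[W(q)=\int_{-\infty}^qw,\qquad W(q)=q-m_1,\quad2\int_{-\infty}^quw(u)\,du=q^2-m_2\quad(q\ge K).\]
Every pair $(m_1,m_2)$ can be realized with a suitable $K$. Indeed, translation reduces the question to $m_1=0$. Changing $\one_{\R_+}$ to $\frac12$ on $[-t,t]$ gives $m_2=t^2$. Changing it to $0$ on $[0,t]$ and to $2$ on $[t,2t]$ gives $m_2=-2t^2$. We fix $m_1=a(0)$ and choose $m_2$ later. Put
\[g(q)=-\int_q^\infty(\cK-1)W(t)\,dt=O(e^{-cq}).\]

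\begin{lem}\label{corr}
There is a bounded Lipschitz function $\chi$ with $\chi'=V-W$ and $(\cP-1)\chi=-g$ on $\R_+$, which has these properties.

{\rm(i)} $\chi(q)\to0$ as $q\to\infty$ in $\LL$, and $\bar\chi=\delta^2/12$.

{\rm(ii)} $\Theta(q):=\|\chi(q+\xi)-\chi(q)\|_2=o(1/q)$ as $q\to\infty$ in $\LL$.

{\rm(iii)} If $\Upsilon=\Upsilon(F,Z_1,Z_2)$ has mean zero and is symmetric in $Z_1,Z_2$, then $|\E[\Upsilon\chi(q+\xi)]|\le C\|\Upsilon\|_{19}(1+q)^{-5/4}$ for $q\ge0$.
\end{lem}

\begin{proof}
Let $\chi$ be a primitive of $V-W$. It is $o(q)$ by \eqref{Vas}. The function $(\cP-1)\chi+g$ has derivative $(\cK-1)V=0$. Its Ces\`aro mean is that of $\cL\chi$, which is zero, so it vanishes. Hence $\cL\chi=O(e^{-cq})$ and Lemma \ref{lim} applies. Choose the additive constant so that $\chi\to0$ along $\LL$. By \eqref{Vas}, $\chi(q)=\frac12\{q\}(\delta-\{q\})+o(1)$, which gives (i).

(ii) Minkowski's inequality gives $\cL\Theta\ge-Ce^{-cq}$, and $\cL(\chi^2)=\Theta^2+O(e^{-cq})$. Run the walk from $q\in\LL$ until it falls below $q/2$, for at most $n=\lfloor q^2/(48\sigma^2)\rfloor$ steps. By the second relation and (i), the expected sum of $\Theta^2$ before stopping is $o(1)$. By Kolmogorov's inequality, the walk falls below $q/2$ with probability at most $1/6$. Apply the first relation up to time $j$ and average over $j<n$. This gives
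\[\Theta(q)\le o(1/q)+\tfrac16\sup\{\Theta(y):y\in\LL,\ y\ge q/3\}.\]
Iteration yields (ii).

(iii) Let $\|\Upsilon\|_{19}=1$. The operator $\cL_\Upsilon f=\E[\Upsilon f(\cdot+\xi)]$ commutes with $\cL$. Fix a large $q$, and let $\tilde\chi$ be $\chi$ times a cutoff that equals $1$ on $[q/3,2q]$ and varies on the scale $q$. During $n=\lfloor q^{1.9}\rfloor$ steps, the walk leaves $[q/2,3q/2]$ with probability $O(q^{-10})$. Therefore
\[\cL_\Upsilon\chi(q)=(1+\cL)^n\cL_\Upsilon\tilde\chi(q)+O(q^{-2}).\]
The Fourier multiplier of $1+\cL$ is $\phi(t)=\bE|\int e^{itx}F(dx)|^2\in[0,1]$. That of $\cL_\Upsilon$ is $\E[\Upsilon(\cos t\xi-1)]$, which is $O((1-\phi)^{18/19})$ by H\"older's inequality. Their combination is thus $O(n^{-18/19})=O(q^{-1.8})$. The Fourier transform of $\tilde\chi$ has $L^1$ norm at most $C\|\tilde\chi\|_{H^1}\le C\sqrt q$. So $\cL_\Upsilon\chi(q)=O(q^{-1.3})$.
\end{proof}

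The following perturbation of $g$ will arise in Section \ref{s:pf}:
\begin{gather*}
W_s(q)=e^{sq}\int_{-\infty}^qe^{-2su}w(u)\,du,\qquad
\tilde\cK_sf(q)=\E\Bigl[\frac{e^{s(Z_1+Z_2)}}{\Phi_F(2s)}f(q+\xi);\,q\ge Z_1\Bigr],\\
g_s(q)=-\int_q^\infty e^{s(t-q)}(\tilde\cK_s-1)W_s(t)\,dt .
\end{gather*}
On $[K,\infty)$, $W_s$ is a combination of $e^{sq}$ and $e^{-sq}$. Both are fixed by $\tilde\cK_s$ when the restriction $q\ge Z_1$ is dropped. So $(\tilde\cK_s-1)W_s$ and its first two $s$-derivatives decay exponentially. With a dot for the $s$-derivative at $0$,
\begin{equation}\label{gs}
g_s=g+s\dot g+O(s^2e^{-cq}),\qquad\dot g=O(e^{-cq}).
\end{equation}
Put $Y=Z_1+Z_2-2\int x\,F(dx)$. The derivative of $\tilde\cK_s$ at $0$ is $\dot\cK f=\E[Yf(q+\xi);q\ge Z_1]$. Define
\[g_1(q)=\E[(Y+(Z_1-q)^+)\chi(q^*)],\qquad G=\dot g+g_1 .\]
The function $G$ is Lipschitz, and it is $O((1+q)^{-5/4})$ by Lemma \ref{corr}(iii).

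\begin{lem}\label{const}
The derivative $a'(0)$ exists. With $b=a'(0)+\delta^2/12$,
\[\int g\,dU=0,\qquad\int G\,dU=\sigma^2(b+m_2-m_1^2).\]
\end{lem}

\begin{proof}
Since $g'=(1-\cK)(V-W)$ and $V-W$ has Ces\`aro mean zero, Lemma \ref{green} gives the first identity.

Let $f$ be a primitive of $V$. For $q\ge K$ it equals $\frac12(q-m_1)^2+\chi(q)$ plus a constant. Put $k_s=(\cP_s-1)f-\Lambda''(s)$. Then $k_s'=(1-\cK_s)(V_s-V)$ and $k_0=0$. Let $1+sY_s$ be the density of $\E_s$ with respect to $\E$. Then
\[k_s/s=\E[Y_sf(q^*)]-\tfrac12\E[Y_s\xi^2]=\E[Y_s\chi(q+\xi)]+O(e^{-cq}).\]
By Lemma \ref{corr}(iii) this is $O((1+q)^{-5/4})$ uniformly in small $s$. Since $Y_s\to Y$, it converges locally uniformly to a function $\dot k$ with $\dot k'=\dot\cK V$. Lemma \ref{green} now gives
\[\Lambda''(s)\frac{a(s)-a(0)}s=\int\frac{k_s}s\,dU_s\longrightarrow\int\dot k\,dU=-[\dot\cK V].\]
So $a'(0)$ exists and $\sigma^2a'(0)=-[\dot\cK V]$.

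Differentiating the definitions, we find
\[\dot g'+g=\dot\cK W+(\cK-1)\dot W,\qquad g_1'=\dot\cK\chi'+(\cK-\cP)\chi .\]
Add these and use $(\cP-1)\chi=-g$ and $\cK V=V$:
\[G'=\dot\cK V-(1-\cK)(\dot W+m_1V+\chi).\]
For $q\ge K$ we have $\dot W=m_2-m_1q$. So $\dot W+m_1V+\chi$ is bounded, with Ces\`aro mean $m_2-m_1^2+\delta^2/12$. Apply Lemma \ref{green} once more.
\end{proof}

From now on we take $m_2=m_1^2-b$, so that $\int G\,dU=0$.

\section{Estimates near the maximizing column}\label{s:est}

Let $\theta>0$ be small and let $\lambda(du)=Ne^{-\theta u}w(u)\,du$ be a probability measure, with mean $h$. Since $1/N=1/\theta-m_1+m_2\theta/2+O(\theta^2)$,
\begin{equation}\label{h}
N/\theta=1+m_1\theta+O(\theta^2),\qquad h=h(\theta)=1/\theta+a(0)+b\theta+O(\theta^2).
\end{equation}
Let $u=(u_1,u_2,\dots)$ be i.i.d.\ with law $\lambda$, independent of the model, and $S_k=u_1+\dots+u_k$. For a given row $j$, put
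\[x_k=T(k,j),\qquad z_k=x_k-S_k,\qquad M=M^{(j)}=\max_{k\ge0}z_k .\]
The sequence $x$ is nondecreasing.

\begin{lem}\label{hydro}
$n^{-1}\E M^{(n)}\to\Gamma(h):=\sup_{t>0}\{\Psi(t,1)-ht\}$ as $n\to\infty$.
\end{lem}

\begin{proof}
The choice $k=\lfloor tn\rfloor$ gives the lower bound. Summing over paths gives $\E e^{c_0z_k}\le(2C_0)^{k+n+1}(C\theta)^k$ on row $n$. Thus $z_k\to-\infty$, and the indices $k>n$ are negligible. For $k\le n$, round $k$ up to a grid of mesh $tn$. Use monotonicity of $T$ and $\E\max_{k\le n}|S_k-hk|=o(n)$, and then let $t\searrow0$.
\end{proof}

Let $F$ and $X_0,X_1,\dots$ be the distribution and the weights of row $j+1$. In the rest of this section and the next, a prime on a quantity built from $x$ marks its value on row $j+1$, with the same $u$. Thus $x_l'=\max_{k\le l}(x_k+X_k+\dots+X_l)$.

For an interval $I$ of indices, let $M_I=\max_Iz_k$, attained at $k_I$. For $k\le l$ in $I$, define
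\[\Sigma_{kl}=X_k+\dots+X_l+(l-k)K,\qquad D_{kl}=M_I-z_k+\sum_{m=k+1}^l(u_m+K)\ge0 .\]
Define $\epsilon_I\ge0$ by $\max_{k\le l}(\Sigma_{kl}-D_{kl})=X_{k_I}+\epsilon_I$. For $I=\Z_+$ we write $k_*$ and $\epsilon$, so that $M'=M+X_{k_*}+\epsilon$. Column $i$ receives the weight
\[\omega=\omega_i=e^{-2\theta(M-z_i)}.\]
Call a positive function $\Omega(x,u)$ {\sl admissible} if raising any one $u_k$ by $t\ge0$ multiplies it by at least $e^{-2\theta t}$. The weight $\omega$ is admissible. Put $c_1=c_0/2$.

\begin{lem}\label{near}
Conditionally on $x$, we have $\sum_i\E\omega_i\le C$. Moreover, let $\Omega$ be admissible, let $\Xi\ge0$ satisfy $\E[\Xi^2\mid x,u,F]\le C$, and fix $c>0$. Then, conditionally on $x$ and uniformly in $I$,
\begin{equation}\label{runs}
\E\Bigl[\Omega\,\Xi\sum_{(k,l)\ne(k_I,k_I)}e^{c_1\Sigma_{kl}-cD_{kl}}\Bigr]\le C\theta\,\E\Omega .
\end{equation}
In particular,
\begin{equation}\label{kick}
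\E\bigl[\Omega\,\Xi\,e^{c_1(X_{k_I}+\epsilon_I)};\,\epsilon_I>0\bigr]\le C\theta\,\E\Omega .
\end{equation}
\end{lem}

\begin{proof}
Let $\E_\Omega$ denote expectation under the law of $u$ biased by $\Omega$. Raising a coordinate by $t\ge2K$ multiplies the density by at least $ce^{-3\theta t}$. Hence each $u_k$ has conditional density at most $C\theta$, given the other coordinates and any event of the form $u_k>y$.

Call $k\in I$ a record if $z_k>z_l$ for all $l>k$ in $I$. The first record is $k_I$. Raising $u_{k+1}$ at a record $k$ leaves the set of records unchanged. It increases the drop from $z_k$ to the next record by the same amount, and changes no other drop. So each drop has density at most $C\theta$ given the earlier ones. Let $\mathcal R(t)$ count the records $k\ne k_I$ with $M_I-z_k\le t$. Comparison with a renewal process with uniform steps gives $\E_\Omega\mathcal R(t)\le C\theta t$.

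Suppose $M_I-z_k\le t$ and $k$ is not a record. Raise $u_{k+1}$ by $t+2K$. Then $k$ becomes a record whose successor is counted by $\mathcal R(2t+2K)$. Summing over $k$, we obtain
\begin{equation}\label{count}
\E_\Omega\#\{k\ne k_I:M_I-z_k\le t\}\le C\theta(1+t)e^{3\theta t}.
\end{equation}
For $\Omega=1$ the factor $e^{3\theta t}$ improves to $e^{\theta t}$. Integrating against $2\theta e^{-2\theta t}\,dt$ proves the first claim.

By the Schwarz inequality, $\E[\Xi e^{c_1\Sigma_{kl}}\mid x,u,F]\le C^{l-k+1}$. The terms of \eqref{runs} with $l=k$ are therefore covered by \eqref{count}. For $l>k$, the function $\Omega e^{-c(M_I-z_k)}$ is still admissible in the coordinates $u_{k+1},\dots,u_l$. The density bound gives
\[\E_\Omega e^{-cD_{kl}}\le(C\theta)^{l-k}\,\E_\Omega e^{-c(M_I-z_k)}.\]
Sum over $k$ using \eqref{count}, and then over $l-k\ge1$. This proves \eqref{runs}. If $\epsilon_I>0$, the pair that defines $\epsilon_I$ occurs in the sum, which gives \eqref{kick}.
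\end{proof}

Fix a column $i$, and use subscripts $L$ and $R$ for the intervals $[0,i-1]$ and $[i+2,\infty)$. With $\ell=S_{i-1}+M_L$, the local coordinates are
\[p=x_i-\ell,\qquad q=x_{i+1}-x_i,\qquad v=S_{i+2}+M_R-x_{i+1}.\]
They do not involve $u_i,u_{i+1},u_{i+2}$. We have $q\in\LL\cap\R_+$ and $v\ge r:=x_{i+2}-x_{i+1}\ge0$. Put
\[\rho=1+|p|+q,\qquad\ob=e^{-2\theta p^--\theta(q+v)}.\]
The function $\ob$ is admissible.

Let $(Z_0,Z_1,Z_2,Z_3)=(X_{k_L},X_i,X_{i+1},X_{k_R})$, with sum $Z$. Given $x,u,F$, these four weights are i.i.d.\ with law $F$. Then $\ell'=\ell+J$ with $J=Z_0+\epsilon_L$. Column $i$ is pushed by its left neighbor through the distance $d=(x_{i-1}'-x_i)^+$, so $x_i'=x_i+d+Z_1$. Put $\tilde p=p+d-J$. Since $x_{i-1}'\le\ell'$, the event $d>0$ forces $\tilde p\le0$. On the event $d=0$,
\begin{equation}\label{dyn}
(p',q',v')=(p^*-\epsilon_L,\ q^*,\ v^*+\epsilon_R+d_R),\qquad0\le d_R\le(Z_1+Z_2-r)^+,
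\end{equation}
where $p^*=p+Z_1-Z_0$ and $v^*=v+Z_3-Z_2-(Z_1-q)^+$. The term $d_R$ accounts for the push on column $i+2$. For $i=0$ we set $p=\infty$ and $d=\epsilon_L=0$, and let $Z_0$ be an extra weight with law $F$.

Choose $n=n(\theta)\ge\theta^{-10}$ so large that $n^{-1}\E[M^{(n)}-M^{(0)}]$ is within $\theta^4$ of $\Gamma(h)$. For a quantity $f$ attached to row $j$ and column $i$, write
\[\av f=\frac1n\sum_{j=0}^{n-1}\sum_{i\ge0}\E f .\]
Then $\av\omega\le C$. On the event $\{u_i\le1/\theta,\ u_{i+1}\ge q+v+K\}$ we have $M-z_i\le1/\theta+p^-$. Hence $\av{\ob f}\le C\av{\omega f}$ for every $f\ge0$ that depends only on $x,p,v$. By telescoping,
\begin{equation}\label{stat}
\av{f'-f}=O(\theta^9)\quad\text{if $f=f(x,u,i)$ satisfies $|f|\le C\theta^{-1}(\omega+\ob)$.}
\end{equation}

\begin{lem}\label{occ}
There is $\nu\in(0,1)$ such that, for all $t\ge0$,
\[\av{\omega;\,t\le q\le t+1}\le C\theta,\qquad\av{\omega\rho^{-1-\nu}}\le C\theta^{1+\nu}.\]
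\end{lem}

\begin{proof}
We have $\omega'=\omega\exp\{2\theta(X_i-X_{k_*}+d-\epsilon)\}$. The inequality $e^y\ge1+y$, together with \eqref{stat} and \eqref{kick}, gives $\av{\omega d}\le C\theta$.

Next suppose that $f=f(x,u,i)$ and a random variable $f^\circ$ take values in $[0,f_{\max}]$, where $1\le f_{\max}\le C/\theta$. Suppose also that $f'\ge f^\circ-\mathcal D$ with $\mathcal D\ge0$. With $\varkappa=e^{2\theta(X_i-X_{k_*})}$,
\[\omega'f'\ge\omega\varkappa\,(f^\circ-\mathcal D-2\theta\epsilon f_{\max}).\]
Given $x$ and $u$, we have $\E\varkappa\ge1$ and $\|\varkappa-1\|_2\le C\theta$. So \eqref{stat} and \eqref{kick} imply
\begin{equation}\label{lyap}
\av{\omega(f^\circ-f)}\le\av{\omega e^{2\theta Z_1}\mathcal D}+C\theta^2f_{\max}+C\theta\av{\omega\|f^\circ-f\|_2},
\end{equation}
where the norm is conditional on $x,u$.

First take $f(q)=\theta^{-1}(1-e^{-\theta(q-t)^+})$ and $f^\circ=f(q+\xi)$. Since $q'\ge q+\xi-d$, we may take $\mathcal D=d$. Given $F$, this is independent of $Z_1$, so the right side of \eqref{lyap} is $O(\theta)$. The corner of $f$ at $t$ gives $\E f^\circ-f\ge c\one\{|q-t|\le c\}-C\theta$. The first bound follows.

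For the second bound let $i\ge1$ and $y=(p,p+q)$. Define
\[\tilde\rho=(L_0^2+|y|^2)^{1/2},\qquad f_0(y)=\tilde\rho^{-\nu}(\tilde\rho+2y_1+2y_2).\]
Uniformly in $L_0\ge1$,
\[\partial_kf_0=\tilde\rho^{-\nu}\bigl(2+y_k/\tilde\rho+O(\nu)\bigr),\qquad\nabla^2f_0=\tilde\rho^{-\nu}\nabla^2\tilde\rho+O(\nu\tilde\rho^{-1-\nu}),\]
and the third derivatives are $O(\tilde\rho^{-2-\nu})$. The matrix $\nabla^2\tilde\rho$ is nonnegative definite with an eigenvalue $1/\tilde\rho$. Put $y^\circ=y+(Z_1-Z_0,Z_2-Z_0)$. This increment is centered and has nonsingular covariance. Choose $\nu$ small and then $L_0$ large. Then $f_0$ increases in each coordinate, and $\E f_0(y^\circ)-f_0(y)\ge c\rho^{-1-\nu}$.

Let $\phi\ge0$ be smooth and nondecreasing, equal to $t+2$ for $t\in[-1,1]$, and constant on each side of $[-2,2]$. Take $f=\theta^{\nu-1}\phi(\theta^{1-\nu}f_0)$ and $f^\circ=f(y^\circ)$, with $f=f^\circ=0$ for $i=0$. Where $\rho\le c/\theta$, $f-f_0$ is constant. Where $\rho\ge c/\theta$, $\nabla^2f=O(\theta^{1+\nu})$. Hence
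\[\E f^\circ-f\ge c\rho^{-1-\nu}-C\theta^{1+\nu}.\]
Pushes only increase $x_i$ and $x_{i+1}$, so $y'\ge y^\circ-\epsilon_L(1,1)$. As $|\nabla f|\le C(1+|y_2-y_1|)^{-\nu}$, we may take $\mathcal D=C\epsilon_L(1+|\xi|)(1+q)^{-\nu}$. By \eqref{kick}, the right side of \eqref{lyap} is at most $C\theta\av{\omega(1+q)^{-\nu}}+C\theta^{1+\nu}$. By the first bound this is $O(\theta^{1+\nu})$.
\end{proof}

The next lemma collects the error estimates needed in Section \ref{s:pf}.

\begin{lem}\label{err}
For every sufficiently small fixed $c>0$,
\begin{align}
\av{\ob e^{-cq}}+\av{\ob e^{-cr}}&=O(\theta),\label{E1}\\
\av{\ob\,\e(q)(\theta+1/\rho)}&=o(\theta),\label{E2}\\
\av{\ob\,(1\wedge\theta p^+)\,\e(q)e^{-cr}}&=o(\theta),\label{E3}\\
\av{e^{c_1(J+Z)/2-c\rho-\theta v}}&=o(\theta),\label{E4}\\
\av{e^{c(\tilde p+d-q)-\theta v};\,d>0}&=o(\theta).\label{E5}
\end{align}
\end{lem}

\begin{proof}
Lemma \ref{occ} gives $\av{\omega e^{-cq}}=O(\theta)$, $\av{\omega\e(q)}=o(1)$, and $\av{\omega/\rho;\,\rho\le t/\theta}\le Ct^\nu\theta$. Splitting at $\rho=t/\theta$ and letting $t\searrow0$ proves \eqref{E2}.

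The event $\{u_i,u_{i+1}\le1/\theta,\ u_{i+2}\ge v+K\}$ has conditional probability at least $ce^{-\theta v}$. On it, $\omega_{i+1}\ge ce^{-2\theta p^-}$. Since $r$ is the $q$-coordinate of column $i+1$, \eqref{E1} follows. For $p\ge2K$, impose also $u_i\le p$. This costs a factor $c(1\wedge\theta p)$ and makes the $p$-coordinate of column $i+1$ equal to $q$. So the part $p\ge2K$ of \eqref{E3} is at most $C\av{\omega\e(p)e^{-cq};\,p\ge0}$. This is $o(\theta)$, by the second bound of Lemma \ref{occ} for bounded $p$ and by the first for large $p$. The part $p<2K$ is $O(\theta^2)$ by \eqref{E1}.

In \eqref{E4}, the event $\epsilon_L=0$ contributes $O(\theta^{1+\nu})$ by Lemma \ref{occ}. Its complement contributes $O(\theta^2)$ by \eqref{kick} and \eqref{E1}.

If $d>0$, then $x_i+d=x_k+X_k+\dots+X_{i-1}$ for some $k<i$. Write $\Sigma,D$ for $\Sigma_{k,i-1},D_{k,i-1}$ in the left interval. Then $d\le\Sigma$, $\tilde p\le\Sigma-D$ and $p^-\le D$. So the integrand of \eqref{E5} is at most $e^{2c\Sigma-cD/2}\,\ob e^{-cq/2}$. Unless $k=k_L=i-1$, this contributes $O(\theta^2)$ by \eqref{runs} and \eqref{E1}. If $k=k_L=i-1$, then $0\le p<Z_0=\Sigma$, and \eqref{E4} applies.
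\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:pf}

The goal is to show that $\Gamma(h(\theta))=\Lambda'(\theta)+o(\theta^3)$. Put $s=\theta/2$ and
\[\pi_1=e^{-\theta(v+q/2)},\qquad\pi_2=e^{-\theta(p+q+v)},\qquad\zeta=\one\{p>0\}\,\eta\Bigl(\frac{q+1}p\Bigr)\eta(\theta q).\]

\begin{lem}\label{row}
As $\theta\searrow0$,
\[\Gamma(h)-\Lambda'(\theta)=\frac{N^2}\theta\,\av{\zeta(\pi_1-\pi_2)g+s\zeta\pi_1\dot g-\theta m_1\zeta\pi_2g}+o(\theta^3).\]
\end{lem}

\begin{proof}
{\sl Step 1: moving the boundary through a row.} Given $F$, let $\Delta\sim F^\theta$ be independent of everything else, so that $\E\Delta=\Lambda'(\theta)$. For $i\ge-1$, with $x_{-1}'=-\infty$, define
\[H_i=\max\Bigl\{\max_{l\le i}z_l',\ \Delta+x_i'-S_{i+1},\ \Delta+\max_{l>i}z_l\Bigr\}.\]
Then $H_{-1}=M+\Delta$. By dominated convergence, $\E H_i\to\E M'$. Set
\[P=\tilde p-u_i,\qquad Q=q-d+(v-u_{i+2})^+,\qquad y=u_{i+1}-\Delta .\]
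Subtracting $x_i+d-S_i$ from both $H_i$ and $H_{i-1}$ gives
\begin{equation}\label{flip}
H_i-H_{i-1}=\max\{-P,\,X_i+y^-,\,Q-y\}-\max\{-P,\,\Delta,\,Q-y\}.
\end{equation}
Given $F$, the pair $(P,Q)$ is independent of $(X_i,\Delta,u_{i+1})$. Let $\psi(P,Q)$ be the average of \eqref{flip} over these three variables; it also depends on $F$. Summing over $i$ and $j$,
\[\Gamma(h)-\Lambda'(\theta)=\av{\psi(P,Q)}+O(\theta^4).\]

Given $F$, the law of $(y,\Delta)$ is $N\Phi_F(\theta)^{-1}e^{-\theta y}w(y+\Delta)\,dy\,F(d\Delta)$. With $X,\hat X$ independent of law $F$ and $m=P\wedge(y-Q)$, it follows that
\[\psi=\frac N{\Phi_F(\theta)}\,\E\int e^{-\theta y}\bigl[w(y+\hat X)(X+y^-+m)^+-w(y+X)(X+m)^+\bigr]dy .\]
The bracket vanishes unless $|y|\le K+X+\hat X$ and $m\ge-2(K+X+\hat X)$. Hence, uniformly in $F$,
\begin{equation}\label{psib}
\begin{aligned}
|\psi|&\le C\theta e^{-c(P^-+Q^+)}&&\text{if $Q\ge0$ or $P\le K$},\\
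|\partial_P\psi|&\le C\theta e^{-c(|P|+Q)}&&\text{if $Q\ge0$}.
\end{aligned}
\end{equation}

{\sl Step 2: averaging over $u_i$ and $u_{i+2}$.} On the event $d>0$ we have $P\le K$. By \eqref{psib}, the average of $|\psi|$ there is at most $C\theta^2e^{c(\tilde p+d-q)-\theta v}$. This contributes $o(\theta^3)$ by \eqref{E5}.

Now let $d=0$, so that $Q\ge0$ and $\tilde p=p-J$. Define
\[f_1(Q)=\psi(\infty,Q),\qquad f_2(Q)=\frac N\theta\int e^{\theta P}\partial_P\psi\,dP .\]
Both are $O(\theta e^{-cQ})$, and $f_1-f_2=O(\theta^2e^{-cQ})$. The average of $\psi$ over $u_i$ is
\[f(Q)=f_1(Q)-\int\partial_P\psi\;\lambda[\tilde p-P,\infty)\,dP .\]
Since $\lambda[t,\infty)=(N/\theta)e^{-\theta t}$ for $t\ge K$, the bounds \eqref{psib} give
\[f=\one\{\tilde p>0\}(f_1-e^{-\theta\tilde p}f_2)+O(\theta^2e^{-c(|\tilde p|+Q)}).\]
The first term on the right is $O\bigl(\theta(\theta+1\wedge\theta\tilde p^+)e^{-cQ}\bigr)$.

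The variable $(v-u_{i+2})^+$ has mass $\lambda[v,\infty)$ at $0$ and density $Ne^{-\theta(v-t)}w(v-t)$ at $t>0$. So for any function with $|k(Q)|\le e^{-cQ}$,
\[\E k(q+(v-u_{i+2})^+)=\frac N\theta e^{-\theta v}\,\cT k(q)+O(\theta e^{-c(q+v)}),\]
with a smaller $c$ in the error term. Here
\[\cT k(q)=k(q)+\theta\int_q^\infty e^{\theta(t-q)}k(t)\,dt=-\int_q^\infty e^{\theta(t-q)}k'(t)\,dt,\]
where the second form holds for absolutely continuous $k$. The errors from the two averages contribute $o(\theta^3)$, by \eqref{E1}, \eqref{E3} and \eqref{E4}. Since $p>J$ forces $d=0$, we obtain
\[\av\psi=\frac N\theta\,\av{e^{-\theta v}(\cT f_1-e^{-\theta(p-J)}\cT f_2)(q);\ p>J}+o(\theta^3).\]
Replacing the event $p>J$ by $p>0$ costs $o(\theta^3)$, by \eqref{E4} and the bound on $f_1-f_2$. Replacing $J$ by $Z_0$ in the exponent then costs $O(\theta^4)$, by \eqref{kick} and \eqref{E1}. Averaging $e^{\theta Z_0}$ given $F$ produces the factor $\Phi_F(\theta)$.

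{\sl Step 3: identifying $f_1$ and $f_2$.} Write $u=u_{i+1}$ and $\hat u=X_i+y^+$. The two maxima in \eqref{flip} are $\max\{-P,(\hat u\vee Q)-y\}$ and $\max\{-P,(u\vee Q)-y\}$. So, with expectations conditional on $F$,
\[f_1=\E[\hat u\vee Q-u\vee Q],\qquad f_2=\frac N{\theta^2}\,\E\bigl[e^{\theta y}(e^{-\theta(u\vee Q)}-e^{-\theta(\hat u\vee Q)})\bigr].\]
The event $\hat u\le Q$ means that $X_i\le Q$ and $u\le Q-X_i+\Delta$. The factor $e^{\theta y}$ removes the exponential tilts from both $u$ and $\Delta$. Differentiating in $Q$ and averaging over $F$ therefore gives
\[\bE\,\partial_Qf_1=Ne^{-sQ}(\tilde\cK_s-1)W_s,\qquad\bE[\Phi_F(\theta)\,\partial_Qf_2]=\frac{N^2}\theta e^{-\theta Q}(\cK-1)W.\]
Apply $\cT$ to conclude that
\[\av\psi=\frac{N^2}\theta\,\av{\pi_1g_s-(N/\theta)\pi_2g;\ p>0}+o(\theta^3).\]
Expand by \eqref{gs} and \eqref{h}. The remainders contribute $O(\theta^4)$ by \eqref{E1}. Finally, where $p>0$ and $\zeta\ne1$, either $p\le2(q+1)$ or $q\ge1/(2\theta)$. The integrand there is $O(\theta e^{-c\rho-\theta v}+e^{-c/\theta}\ob)$. By \eqref{E4}, inserting $\zeta$ costs $o(\theta^3)$.
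\end{proof}

The next lemma applies \eqref{stat} to the functions that will cancel these terms. Put $\mathbf d=(p^*-p,\,q^*-q,\,v^*-v)$.

\begin{lem}\label{test}
Let $f$ be bounded, with $f(q)\to0$ as $q\to\infty$ in $\LL$. Let $\Pi$ be one of $\zeta(\pi_1-\pi_2)$, $\theta\zeta\pi_1$, $\theta\zeta\pi_2$. Then
\[\av{\Pi\,(\cP-1)f+f(q^*)\,\nabla\Pi\cdot\mathbf d}=o(\theta^2).\]
\end{lem}

\begin{proof}
As a function of $(p,q,v)\in\R\times\R_+\times\R$, $\Pi$ is smooth and vanishes unless $p\ge q+1$. It satisfies $\partial_v\Pi=-\theta\Pi$ and
\[|\Pi|\le C(1\wedge\theta p^+)\ob,\qquad|\nabla\Pi|\le C\theta\ob,\qquad|\nabla^2\Pi|\le C\theta(\theta+1/\rho)\ob .\]
Since $q^*\ge q-Z_1$, we have $|f(q^*)|\le\e(q)e^{cZ}$ for any fixed $c>0$. Let $\Pi^*=\Pi(p^*,q^*,v^*)$. We first show that
\begin{equation}\label{ideal}
\av{|f(q')\Pi'-f(q^*)\Pi^*|}=o(\theta^2).
\end{equation}
On the event $d=0$, \eqref{dyn} bounds the difference by
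\[C\theta\,\ob\,\e(q)e^{2cZ}\bigl[\epsilon_L+\epsilon_R+(1\wedge\theta p^++\theta Z_1)(Z_1+Z_2-r)^+\bigr].\]
The terms with $\epsilon_L$ and $\epsilon_R$ contribute $o(\theta^2)$ by \eqref{kick} and \eqref{E2}. The last term does so by \eqref{E1} and \eqref{E3}.

On the event $d>0$ we bound the two terms separately. Here
\[p'=\tilde p+Z_1\le Z_1,\qquad q'\ge(q-d-Z_1)^+,\qquad q'+v'\ge q+v-d-Z_1 .\]
Thus $\Pi'\ne0$ forces $\tilde p\ge-Z_1$ and $\tilde p+d-q\ge-2Z_1$. It follows that
\[|\Pi'|\le C\theta e^{4cZ_1}e^{c(\tilde p+d-q)-\theta v}.\]
Given $F$, the weight $Z_1$ is independent of $(\tilde p,d)$, so \eqref{E5} applies. Also $p<J$ on this event, so $\Pi^*\ne0$ forces $\rho\le C(1+J+Z)$. Then $|\Pi^*|\le C\theta e^{c_1(J+Z)/2-c\rho-\theta v}$, and \eqref{E4} applies. This proves \eqref{ideal}.

By \eqref{stat} and \eqref{ideal}, $\av{f(q^*)\Pi^*-f(q)\Pi}=o(\theta^2)$. Taylor's formula gives
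\[\Pi^*=\Pi+\nabla\Pi\cdot\mathbf d+O\bigl(\theta(\theta+1/\rho)\ob e^{cZ}\bigr),\]
and \eqref{E2} disposes of the remainder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The claims about $a$ were proved in Section \ref{s:two}. Apply Lemma \ref{test} with $f=\chi$ and $\Pi=\zeta(\pi_1-\pi_2)$. Directly from the definition of $\mathbf d$,
\[\nabla\pi_1\cdot\mathbf d=s\pi_1\bigl(Z_1+Z_2+(Z_1-q)^+-2Z_3\bigr),\qquad\nabla\pi_2\cdot\mathbf d=\theta\pi_2(Z_0-Z_3).\]
After multiplication by $\chi(q^*)$, these have conditional means $s\pi_1g_1(q)$ and $0$.

It remains to bound the term containing $(\pi_1-\pi_2)\nabla\zeta$. This vector is $O(\theta\ob)$, and on its support $(1+q)^{-1}\le C(\theta+1/\rho)$. Since $\E\mathbf d=O(e^{-cq})$, Lemma \ref{corr}(ii) gives $|\E[\chi(q^*)\mathbf d]|\le\e(q)/(1+q)$. So the term contributes $o(\theta^2)$ by \eqref{E2}. As $(\cP-1)\chi=-g$, we get
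\[\av{\zeta(\pi_1-\pi_2)g}=s\av{\zeta\pi_1g_1}+o(\theta^2).\]
Lemma \ref{row} now reads
\begin{equation}\label{last}
\Gamma(h)-\Lambda'(\theta)=N^2\bigl(\tfrac12\av{\zeta\pi_1G}-m_1\av{\zeta\pi_2g}\bigr)+o(\theta^3).
\end{equation}

For $k=1,2$, consider the measures $\theta^{-1}\av{\zeta\pi_k;\,q\in\cdot\,}$ on $\R_+$. By Lemma \ref{occ} they have uniformly bounded mass on unit intervals. Apply Lemma \ref{test} with $\Pi=\theta\zeta\pi_k$ and a continuous, compactly supported $f$. Here $|\nabla\Pi|\le C\theta(\theta+1/\rho)\ob$, so \eqref{E2} gives $\av{\zeta\pi_k(\cP-1)f}=o(\theta)$. Every vague limit point as $\theta\searrow0$ is therefore $\cP$-invariant. By Lemma \ref{green}(iii), it is a multiple of $U$.

The functions $G$ and $g$ are continuous and $O((1+q)^{-5/4})$, and both integrate to zero against $U$. Hence both averages in \eqref{last} are $o(\theta)$, and
\[\Gamma(h(\theta))=\Lambda'(\theta)+o(\theta^3).\]

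By concavity, $\Psi(\alpha,1)=\inf_h\{\Gamma(h)+\alpha h\}$. Put $\theta_0=\sqrt\alpha/\sigma$ and $\theta=t\theta_0$. By \eqref{h}, uniformly for $t\in[\frac12,2]$, the quantity $\Gamma(h(\theta))+\alpha h(\theta)$ equals
\[\mu+\sigma^2\theta_0(t+t^{-1})+\alpha a(0)+\tfrac12\kappa_3\theta_0^2t^2+\theta_0^3\bigl(\tfrac16\kappa_4t^3+\sigma^2bt\bigr)+o(\theta_0^3).\]
Its value at $t=1$ is below its values at $t=\frac12$ and $t=2$. Since $\Gamma$ is convex and $h(\theta)$ is continuous and decreasing, the infimum may be taken over this range. The explicit part is minimized at $t=1-\kappa_3\theta_0/(2\sigma^2)+O(\theta_0^2)$. The minimum lies below the value at $t=1$ by $\kappa_3^2\theta_0^3/(4\sigma^2)+O(\theta_0^4)$. This gives \eqref{exp}.
\end{proof}

\section{Proofs for the homogeneous model}\label{s:hom}

\begin{proof}[Proof of Proposition \ref{four}]
When $F$ is nonrandom, $q_{n-1}-Z_1^{(n)}$ is a random walk with steps distributed like $\xi$, and $\tau$ is the first time it is negative. The variable $Z_2^{(\tau)}$ has law $F^s$. Let $H$ be a strict ladder height of this symmetric walk. Renewal theory gives
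\[a(s)=\Lambda'(s)-\frac{\E_sH^2}{2\E_sH}.\]
The Wiener--Hopf factorization \cite[Section XVIII.3]{F} says that $1-|\varphi_s(t)|^2$ is a constant multiple of $|1-\E_se^{itH}|^2$. Letting $t\to0$ identifies the constant as $\Lambda''(s)/(\E_sH)^2$.

The functions $1-\E_se^{-zH}$ and $z$ have positive real part in the right half plane. So the logarithm of the modulus of each is the Poisson integral of its boundary values. For $z>0$ this gives
\[\log\frac{1-\E_se^{-zH}}{z\,\E_sH}=\frac1\pi\int_0^\infty\frac z{z^2+t^2}\log\frac{1-|\varphi_s(t)|^2}{\Lambda''(s)t^2}\,dt .\]
Divide by $z$ and let $z\searrow0$. The left side tends to $-\E_sH^2/(2\E_sH)$. The integrand on the right is nonpositive, so monotone convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Indicate the dependence on $\beta\in[2,3]$ by a subscript. We have $1-|\varphi_s(t)|^2=\E_s[1-\cos t\xi]$. Differentiating the formula of Proposition \ref{four} gives
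\[a_\beta'(0)=\sigma^2+\frac1\pi\int_0^\infty\Bigl(\frac{\E[Y(1-\cos t\xi)]}{\E[1-\cos t\xi]}-\frac{\kappa_3}{\sigma^2}\Bigr)\frac{dt}{t^2}.\]
The differentiation is justified because the weights are bounded: the expression in parentheses, also under $\E_s$, is $O(1\wedge t^2)$ uniformly in $\beta$ and small $s$. The same bound shows that $a_\beta'(0)$ is continuous in $\beta$. Thus $B_\beta-\delta_\beta^2/(12\sigma_\beta)$ is continuous. But $\delta_\beta>0$ for rational $\beta$ and $\delta_\beta=0$ for irrational $\beta$. So $B_\beta$ is not continuous on any interval.

Let $\mathcal A_n$ be the set of $\beta$ for which there exist $t_0,\dots,t_3\in[-n,n]$ with
\[\Bigl|\Psi_\beta(\alpha,1)-\sum_{k=0}^3t_k\alpha^{k/2}\Bigr|\le n\alpha^{3/2}\gamma(\alpha)\qquad\text{for all }0<\alpha\le1/n .\]
The obvious coupling shows that $\Psi_\beta(\alpha,1)$ is continuous in $\beta$. So the set of tuples $(\beta,t_0,\dots,t_3)$ that satisfy this condition is compact. By Theorem \ref{main}, every such tuple has $t_3=B_\beta$. Hence $\mathcal A_n$ is closed and $B_\beta$ is continuous on it, and therefore $\mathcal A_n$ has empty interior. Every $\beta$ whose remainder is $O(\alpha^{3/2}\gamma(\alpha))$ lies in the meager set $\bigcup_n\mathcal A_n$.
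\end{proof}

\end{document}
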